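\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\fpbar}{\overline{\mathbf{F}}_p}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[$p$-adic functoriality without a classical transfer]{$p$-adic Langlands functoriality without a classical transfer}
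\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $p$-adic Langlands functoriality between definite unitary groups, for every algebraic homomorphism of dual groups, on the irreducible components of the completed Hecke algebra that contain a toric family split by a suitable abelian extension. These components have full dimension and each carries a positive proportion of the automorphic forms of its tame level. The result covers tensor products, the adjoint and all Schur functors in every rank, including the transfers of irregular weight, which have no classical counterpart on a definite unitary group.
\end{abstract}

\maketitle

\section{Introduction}

A homomorphism of dual groups should transfer $p$-adic automorphic forms just as it should transfer classical ones. For definite unitary groups this idea was made precise by White \cite{White}, who constructed a morphism of eigenvarieties for the Langlands direct sum. His method, which goes back to Chenevier \cite{CheJL}, interpolates a classical transfer that is already known. The same is true of the later constructions of Ludwig \cite{Lud}, Hansen \cite{Han} and Johansson--Newton \cite{JN}. Interpolation cannot reach a general homomorphism, even if one grants the classical conjectures. For instance, the adjoint transfer of a form on $U_n$ has the Hodge--Tate weight $0$ with multiplicity $n-1$, so for $n \geq 3$ it is never a classical form on a definite unitary group. The same difficulty arises for every representation of the dual group with a multiple weight.

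In this article we construct $p$-adic transfers for all homomorphisms at once. We work with the \emph{Hecke variety}, the spectrum of the Hecke algebra acting on all $p$-adic automorphic forms of a given tame level. Let $E/F$ be a CM extension with $d = [F:\Q]$ even, as it is in the main theorem of \cite{White}, and let $p$ be an odd prime that splits completely in $E$. The Hecke varieties of $U_n$ are closed subsets of a space $X_n$ of polarised $n$-dimensional Galois representations. Let $F'/F$ be a finite abelian totally real extension, unramified at $p$. A \emph{toric family split by $EF'$} consists of the representations $\bigoplus_i \Ind_{K_i}^E \chi_i$, where $E \subset K_i \subset EF'$ and each $\chi_i$ runs through a connected component of the conjugate self-dual characters of $K_i$. The case $F' = F$ is the Langlands direct sum from $U_1 \times \cdots \times U_1$.

\begin{theorem}\label{thm_main}
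Suppose that Leopoldt's conjecture holds for $F'$ and $p$, as it does whenever $F'$ is abelian over $\Q$.
\begin{enumerate}
\item A toric family $\mathcal{T} \subset X_n$ split by $EF'$ lies on exactly one irreducible component $Y(\mathcal{T})$ of $X_n$. This component has dimension $dn(n+1)/2$ and is an irreducible component of the Hecke variety of $U_n$ of some tame level.
\item Let $\mathcal{T}_i \subset X_{n_i}$, $1 \leq i \leq a$, be such families, and let
\[
r : GL_{n_1} \times \cdots \times GL_{n_a} \rightarrow GL_N
\]
be any algebraic homomorphism. Then composition with $r$ defines a morphism from $Y(\mathcal{T}_1) \times \cdots \times Y(\mathcal{T}_a)$ to the Hecke variety of $U_N$ of some tame level.
\end{enumerate}
\end{theorem}

The family $\mathcal{T}$ has dimension $dn$ and serves only to single out the component. The component $Y(\mathcal{T})$ carries a positive proportion of all classical forms (Lemma \ref{lem_proportion}), and it can be the whole of a local Hecke algebra (Corollary \ref{cor_rational} and Remark \ref{rem_unobstructed}). No condition is imposed on the weight or the slope of the form being transferred, and one prime $p$ serves for all $r$ and all $N$.

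Let us compare this with earlier work. Newton--Thorne \cite{NTsym} proved symmetric power functoriality for $GL_2$ by propagating automorphy along irreducible components of an eigenvariety, and we borrow from them the idea of propagation. The comparison of Hecke algebras with deformation spaces by their dimensions is due to Gouv\^ea--Mazur \cite{GM}. For unitary groups it was developed by Chenevier \cite{CheFern}, Hellmann--Margerin--Schraen \cite{HMS} and Hernandez--Schraen \cite{HS}. These works show that some components of a deformation space are automorphic. To reach a prescribed component they rely on Allen \cite{All}, who needs an adequate residual representation, or on residual unobstructedness. In our situation the residual image is a fixed solvable group, so the residual representation of a transfer of large dimension is reducible with repeated constituents. This is also outside the scope of the lifting theorem of Allen--Newton--Thorne \cite{ANT}.

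We work instead at a single point in characteristic zero. The transfer $z$ of a general toric point is again a sum of monomial representations, in general with multiplicities. We show that $X_N$ is nevertheless irreducible near $z$, of dimension at most $dN(N+1)/2$. We then move the summands of $z$ independently of each other, which leaves the image of $r$ and leads to a classical endoscopic point on the same component. The Hecke variety has dimension at least $dN(N+1)/2$ there. It therefore contains the component, and with it the transfer of every irreducible family through the toric point.

Two things are not proved here. We say nothing about components that contain no toric family. Also, the transfer of a form of finite slope is constructed as a point of the Hecke variety, and we do not show that it lifts to the eigenvariety.

Section \ref{sec_hecke} recalls the Hecke variety and Section \ref{sec_def} defines the transfer and the toric families. Section \ref{sec_dim} proves the lower bound for the dimension of the Hecke variety. The morphism is constructed in Section \ref{sec_construction}.

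\subsection{Conventions and notation}
We keep $E/F$, $F'$, $d$ and $p$ as above, and put
\[
K = EF', \qquad d_n = dn(n+1)/2 .
\]
We fix an isomorphism $\mathbf{C} \simeq \qpbar$, a complex conjugation $c$, and a place of $E$ above each $p$-adic place of $F$. The cyclotomic character is $\epsilon$. We fix an algebraic Galois character $\kappa$ of $E$ with $\kappa\kappa^c = \epsilon^{-1}$ \cite[\S4.1]{CHT}.

Let $S$ be a finite set of finite places of $F$ that contains the places above $p$, at least one other place, and all places at which $K$ or $\kappa$ ramifies. Let $\Gamma^+$ be the Galois group of the maximal extension of $F$ unramified outside $S$ and infinity. For $E \subset K' \subset K$ we write $\Gamma_{K'} \subset \Gamma^+$ for the subgroup fixing $K'$, and $\Gamma = \Gamma_E$.

Galois representations are continuous. The coefficient field $L$ is a finite extension of $\Q_p$, enlarged when necessary, with integers $\mathcal{O}$, uniformiser $\varpi$ and residue field $k$. Its valuation is normalised by $v(p) = 1$. Points are $\qpbar$-points, and irreducibility is understood over $\qpbar$.

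\section{The Hecke variety}\label{sec_hecke}

\subsection{Polarised Galois representations}
Let $R_{\bar\rho}$ be the pseudodeformation ring of a semisimple representation $\bar\rho : \Gamma \rightarrow GL_n(k)$. It is noetherian, and the points of $\Spec R_{\bar\rho}[1/p]$ are the semisimple representations $\Gamma \rightarrow GL_n(\qpbar)$ with semisimplified reduction $\bar\rho$ \cite{CheDet}. We give the disjoint union of these sets its Zariski topology. The words \emph{closed}, \emph{open} and \emph{dense} refer to this topology unless we say otherwise.

For $\rho : \Gamma \rightarrow GL_n(\qpbar)$ put $\rho^*(g) = {}^t\rho(cgc)^{-1}$. We call $\rho$ \emph{polarised} if $\rho^* = \rho$ in some basis. Equivalently, there is a non-degenerate symmetric form with $\langle \rho(g)x, \rho(cgc)y \rangle = \langle x,y \rangle$. Let $X_n$ be the set of semisimplifications of polarised representations. It is closed, by Lemma \ref{lem_local}. We define $X_n(K')$ in the same way for $E \subset K' \subset K$.

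Let $\Pi$ be a regular algebraic, conjugate self-dual, cuspidal representation of $GL_n(\A_E)$, unramified outside $S$. Its Galois representation preserves a symmetric form as above up to the multiplier $\epsilon^{1-n}$, and it is de Rham with the expected Hodge--Tate weights \cite[Theorem 2.1.1]{BLGGT}. We write $\rho_\Pi \in X_n$ for its twist by $\kappa^{1-n}$.

\subsection{The definite unitary group}
Since $d$ is even, there is for each $n$ a unitary group $U_n$ for $E/F$ that is compact at infinity and quasi-split at every finite place. A \emph{tame level} is a compact open subgroup $U^p = \prod_{\nu \nmid p} U_\nu$ with $U_\nu$ hyperspecial for $\nu \notin S$. We shall use the endoscopic classification for $U_n$ \cite{Mok, KMSW}. By base change, an automorphic representation $\pi$ of $U_n$ with $\pi^{U^p} \neq 0$ has a Galois representation. Its twist by $\kappa^{1-n}$ is a point of $X_n$, which we call a \emph{classical point} of tame level $U^p$.

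\subsection{The completed Hecke algebra}
Let $V$ be the Banach space of continuous functions
\[
U_n(F) \backslash U_n(\A_{F,f}) / U^p \rightarrow L,
\]
and let $M$ be the $\mathcal{O}$-dual of its unit ball. The torsion-free group $G_0 = \prod_{\nu | p}(1 + pM_n(\Z_p))$ acts freely on the double quotient with finitely many orbits. Hence $M$ is finite and free over $\Lambda = \mathcal{O}[[G_0]]$.

Let $\T = \T_n(U^p) \subset \End_\Lambda(M)$ be the closed $\mathcal{O}$-algebra generated by the spherical Hecke operators at the split places outside $S$. The locally algebraic vectors of $V$ are dense, and over $\qpbar$ they are spanned by the classical eigenforms of all weights \cite[\S3.2]{Eme}. It follows that $\T$ is reduced, and by \cite[Example 2.32]{CheDet} it is a finite product of quotients of rings $R_{\bar\rho}$. The set
\[
\mathcal{X}_n(U^p) = (\Spec \T[1/p])(\qpbar) \subset X_n
\]
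is the closure of the classical points of tame level $U^p$. We call it the \emph{Hecke variety}. The eigenvariety of tame level $U^p$ maps to it by forgetting the refinement.

\begin{lemma}\label{lem_proportion}
Let $Y$ be an irreducible component of $\mathcal{X}_n(U^p)$, and let $G_m = G_0^{p^m}$. Consider the classical forms of trivial weight and level $U^pG_m$. The proportion of this space spanned by the eigenforms on $Y$ tends to a positive limit as $m \rightarrow \infty$.
\end{lemma}
\begin{proof}
Let $P$ be the minimal prime of $\T$ defining $Y$. As $\T$ is reduced, $tP = 0$ for some $t \neq 0$. The non-zero submodule $tM$ of $M$ has positive rank over $\Lambda$ and is a quotient of $M/PM$. So $M/PM$ has rank $e > 0$. By a theorem of Harris \cite[Theorem 1.10]{Har}, its $G_m$-coinvariants have $\mathcal{O}$-rank asymptotic to $e[G_0:G_m]$. They are dual to the space of forms killed by $P$, while the whole space has dimension $\mathrm{rank}_\Lambda(M)[G_0:G_m]$.
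\end{proof}

\section{$p$-adic functoriality: definitions}\label{sec_def}

\subsection{The transfer}
Let $H = U_{n_1} \times \cdots \times U_{n_a}$, with dual group $\widehat{H} = \prod_i GL_{n_i}$, and let $r : \widehat{H} \rightarrow GL_N$ be an algebraic homomorphism. In a basis that is orthonormal for a contravariant form we have $r({}^th) = {}^tr(h)$. Composition with $r$ therefore gives a map
\[
r_* : X_{n_1} \times \cdots \times X_{n_a} \rightarrow X_N .
\]

Let $Y = \prod_i Y_i$ with $Y_i \subset X_{n_i}$ closed and irreducible. Let $\mathcal{O}(Y)$ be the corresponding reduced $p$-torsion-free quotient of the completed tensor product of the pseudodeformation rings. Then $Y$ is irreducible \cite{Con}. The characteristic polynomial of $r(\rho(g))$, as a function of $\rho \in Y$, has coefficients in $\mathcal{O}(Y)$ which are continuous in $g$. By \cite[Corollary 1.14]{CheDet}, $r_*|_Y$ is induced by a continuous homomorphism from a pseudodeformation ring to $\mathcal{O}(Y)$. In particular it is continuous. The same argument applies to restriction and induction.

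\begin{definition}
We say that \emph{$p$-adic functoriality holds for $r$ on $Y$} if $r_*(Y) \subset \mathcal{X}_N(U^p)$ for some tame level $U^p$ of $U_N$.
\end{definition}

Equivalently, there is a continuous homomorphism $\T_N(U^p) \rightarrow \mathcal{O}(Y)$ that is given by $r$ on the normalised Satake parameters at the split places outside $S$. It is unique, because the Hecke operators generate $\T_N(U^p)$ topologically.

\begin{remark}
Let $\xi : {}^LH \rightarrow {}^LU_N$ be an $L$-homomorphism that preserves algebraicity. Suppose that its restriction to $\widehat{H}$ is a sum $\bigoplus_j r_j$ of irreducible representations, on each of which the Weil group of $E$ acts by a conjugate self-dual character. This is automatic when the $r_j$ are distinct. The transfer predicted by $\xi$ is then $\rho \mapsto \bigoplus_j \psi_j \otimes r_j(\rho)$ for certain $\psi_j \in X_1$. Such twists are included in our setting, since one may add factors $U_1$ to $H$ and every component of $X_1$ is a toric family.
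\end{remark}

\subsection{Characters}
Let $E \subset K' \subset K$, and let $\Sigma$ be the set of embeddings $K' \rightarrow \qpbar$ that induce one of the chosen places of $E$. It is a CM type. The set $X_1(K')$ is the group of characters $\chi$ with $\chi\chi^c = 1$. The \emph{weight} of $\chi$ is the tuple of its Sen weights at the embeddings in $\Sigma$.

\begin{lemma}\label{lem_characters}
Every irreducible component of $X_1(K')$ contains algebraic characters of each weight in $\Z^\Sigma$. If $\Omega \subset \Z^\Sigma$ is $p$-adically dense in $\Z_p^\Sigma$, then the algebraic characters with weight in $\Omega$ are dense in $X_1(K')$.
\end{lemma}
\begin{proof}
By class field theory, the local units at the places induced by $\Sigma$ map to $\Gamma_{K'}^{\mathrm{ab}}/(1+c)$ with finite kernel and cokernel. Each component is thus an open unit polydisc of dimension $|\Sigma|$. Up to an affine change of coordinates the weight map on it is the logarithm, which is surjective and a local analytic isomorphism. A character of integral weight is Hodge--Tate, hence algebraic. Finally, an analytic function on a polydisc around $0$ that vanishes at the points of $\Omega$ is zero.
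\end{proof}

\subsection{Toric families}
Let $\chi \in X_1(K')$, and realise $\Ind_{K'}^E \chi$ on functions on $\Gamma$. Since $c$ centralises $\Gal(K/E)$, the formula
\[
\langle f, f' \rangle = \sum_{g \in \Gamma_{K'} \backslash \Gamma} f(g) f'(cgc)
\]
defines a symmetric form. It polarises the induced representation, and functions supported on distinct cosets are orthogonal.

\begin{definition}
Let $E \subset K_i \subset K$ be fields with $\sum_i [K_i:E] = n$, and let $\mathcal{C}_i$ be an irreducible component of $X_1(K_i)$. The irreducible set
\[
\mathcal{T} = \Big\{ \bigoplus_i \Ind_{K_i}^E \chi_i \ : \ \chi_i \in \mathcal{C}_i \Big\} \subset X_n
\]
is called a \emph{toric family split by $K$}.
\end{definition}

Let $x : \Gamma \rightarrow \widehat{H}(\qpbar)$ be a point of a product of toric families. In an orthonormal basis adapted to the cosets we have
\begin{equation}\label{eq_monomial}
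x(g) = t(g)w(g), \qquad t(cgc) = t(g)^{-1},
\end{equation}
where $t(g)$ is diagonal and $w$ is a homomorphism from $\Gal(K/E)$ to the permutation matrices.

\section{The dimension of the Hecke variety}\label{sec_dim}

We shall show that $\mathcal{X}_n(U^p)$ has dimension at least $d_n$ at every classical point. The infinite fern gives a closely related bound \cite{HS}. We need the bound at reducible points, and we give a direct proof. The link between the dimension of $\T$ and the size of Hecke eigenspaces is due to Gee--Newton \cite{GN}, and the use of infinitesimal characters to bound that size is due to Dospinescu--Pa\v{s}k\=unas--Schraen \cite{DPS, DPS2}. For $n = 2$, Lemma \ref{lem_grade} is a theorem of Sorgdrager \cite{Sor}.

\subsection{Pencils of nilpotent matrices}
Write $X^{(p)}$ for the matrix obtained from $X$ by raising each entry to the $p$-th power. The proof of the next lemma is modelled on Ginzburg's proof that the global nilpotent cone is isotropic \cite{Gin}.

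\begin{lemma}\label{lem_pencil}
The variety $\mathcal{N} = \{ X \in M_n(\fpbar) : X + tX^{(p)} \text{ is nilpotent for all } t \}$ has dimension at most $n(n-1)/2$.
\end{lemma}
\begin{proof}
Let $B$ be a nilpotent matrix over a field with a derivation $\partial$. Choose $g$ with $g^{-1}Bg$ strictly upper triangular, and put
\[
\lambda_\partial(B) = \tr(B \, \partial g \, g^{-1}).
\]
This does not depend on $g$. Indeed, by the Bruhat decomposition another choice is $g' = gb_1wb_2$, with $b_1, b_2$ upper triangular and $w$ a permutation matrix. Then
\[
\partial g' \, g'^{-1} = \partial g \, g^{-1} + g(\partial b_1 \, b_1^{-1})g^{-1} + g'(b_2^{-1}\partial b_2)g'^{-1},
\]
and the last two terms have trace zero against $B$. If $B$ has entries in a $\partial$-stable discrete valuation ring of the field, then $g$ can be chosen invertible over that ring, so $\lambda_\partial(B)$ lies in it.

Let $\mathbf{F}$ be the function field of an irreducible component of $\mathcal{N}$, let $X \in M_n(\mathbf{F})$ be the generic matrix, and put $X' = X^{(p)}$. Every derivation of $\mathbf{F}$ kills $X'$. The nilpotent matrices $X$ and $X'$ have the same Jordan form $J$. Let $j$ be the dimension of the centraliser of $J$.

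Choose $g(s) \in GL_n(\mathbf{F}[s]_{(s)})$ that triangularises $X' + sX$, and let $\Phi$ be the flag defined by $g(0)$. Write $X' = h'Jh'^{-1}$ with $h' \in GL_n(\mathbf{F}^p)$. Then $h'^{-1}\Phi$ is a point of the variety of $J$-stable flags, which has dimension $(j-n)/2$ \cite{Spa}. Let $\mathbf{F}_1 \subset \mathbf{F}$ be the field generated over $\fpbar$ by this point, and let $\mathcal{D}$ be the Lie algebra of derivations of $\mathbf{F}/\mathbf{F}_1$. Then
\begin{equation}\label{eq_trdeg}
\mathrm{trdeg}(\mathbf{F}/\fpbar) \leq (j-n)/2 + \dim_{\mathbf{F}} \mathcal{D}.
\end{equation}
After multiplying $g(s)$ on the right by an upper triangular matrix over $\mathbf{F}$, we may assume that $\mathcal{D}$ kills $g(0)$.

Let $\partial \in \mathcal{D}$ act on $\mathbf{F}(t)$ with $\partial t = 0$, and put $s = 1/t$. The rational function $\lambda_\partial(X + tX')$ has no finite pole, so it is a polynomial in $t$. Write $g(s) = (1 + sQ + O(s^2))g(0)$. Then $\partial g \, g^{-1} = s\,\partial Q + O(s^2)$, whence
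\[
\lambda_\partial(X + tX') = t\,\lambda_\partial(X' + sX) = \partial \tr(X'Q) + O(s).
\]
The polynomial is therefore constant. Specialising at $t = 0$ gives $\lambda_\partial(X) = \partial\phi$, where $\phi = \tr(X'Q)$ does not depend on $\partial$.

Now write $X = hJh^{-1}$ and $A_\partial = h^{-1}\partial h$, so that $\tr(JA_\partial) = \partial\phi$. From the identity
\[
\partial A_{\partial'} - \partial' A_\partial - A_{[\partial,\partial']} = -[A_\partial, A_{\partial'}]
\]
we get $\tr(J[A_\partial, A_{\partial'}]) = 0$ for all $\partial, \partial' \in \mathcal{D}$. The alternating form $\tr(J[A,A'])$ is non-degenerate on the quotient of $M_n(\mathbf{F})$ by the centraliser of $J$. The map $\partial \mapsto A_\partial$ embeds $\mathcal{D}$ in this quotient, because $\partial X = h[A_\partial, J]h^{-1}$ and the entries of $X$ generate $\mathbf{F}$. Thus $\dim \mathcal{D} \leq (n^2 - j)/2$, and we conclude by \eqref{eq_trdeg}.
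\end{proof}

\subsection{Modules with an infinitesimal character}
Let $E_\alpha$ run through the standard basis of $\mathfrak{g} = \prod_{\nu|p} \mathfrak{gl}_n(\Q_p)$, and put $b_\alpha = \exp(pE_\alpha) - 1 \in \Lambda$. The elements of $\Lambda$ are the power series $\sum a_{\mathbf{m}} b^{\mathbf{m}}$ in ordered monomials. For an integer $s \geq 1$ put
\[
\theta_s = \frac{1}{p^s(p-1)}, \qquad v_s\Big(\sum a_{\mathbf{m}} b^{\mathbf{m}}\Big) = \min_{\mathbf{m}} \big( v(a_{\mathbf{m}}) + \theta_s |\mathbf{m}| \big),
\]
and let $D_s$ be the completion of $\Lambda[1/p]$ for $v_s$. We recall the following facts from Schneider--Teitelbaum \cite[\S\S4, 7]{ST}.
\begin{itemize}
\item The function $v_s$ is a valuation. The graded ring of $D_s$ is the commutative ring $k[\pi^{\pm 1}][X_\alpha]$, where $\pi$ and $X_\alpha$ are the symbols of $\varpi$ and $b_\alpha$.
\item The Banach algebra $D_s$ is noetherian and flat over $\Lambda[1/p]$. It contains the enveloping algebra of $\mathfrak{g}$, with $pE_\alpha = \log(1 + b_\alpha)$.
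\item The module $\varprojlim_s D_s \otimes_\Lambda M$ is the dual of the space $V^{\mathrm{la}}$ of locally analytic vectors.
\end{itemize}
The graded ring of $\Lambda/\varpi$ for the powers of its maximal ideal is $k[X_\alpha]$. We write $\deg$ for the order of vanishing on $\Lambda/\varpi$, and $Z(\mathfrak{g})$ for the centre of the enveloping algebra.

\begin{lemma}\label{lem_grade}
Let $P$ be a finitely generated $\Lambda[1/p]$-module. Suppose that $Z(\mathfrak{g})$ acts on $D_s \otimes P$, for all $s$, through a fixed character $\zeta$. Then $\Ext^i_{\Lambda[1/p]}(P, \Lambda[1/p]) = 0$ for $i < d_n$.
\end{lemma}
\begin{proof}
Let $I \subset \Lambda$ be the annihilator of an element of $P$. Let $\mathfrak{a} \subset k[X_\alpha]$ be the ideal of leading forms of its image $\bar{I}$ in $\Lambda/\varpi$. We first show that, for large $s$, the symbol of every element of $D_sI$ lies in $\mathfrak{a}[\pi^{\pm1}]$.

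Choose $f_1, \ldots, f_m \in I$ such that the leading forms of the $\bar{f}_j$ generate $\mathfrak{a}$. If $\theta_s \deg \bar{f}_j < v(\varpi)$ for all $j$, then these leading forms are also the symbols of the $f_j$. Let $f \in I$. We can write $\bar{f} = \sum \bar{g}_j\bar{f}_j$ with $\deg(\bar{g}_j\bar{f}_j) \geq \deg \bar{f}$. Lift $\bar{g}_j$ to a series $g_j$ with the same monomials. Then $v_s(g_jf_j) \geq v_s(f)$, and $f - \sum g_jf_j = \varpi f'$ with $v_s(\varpi f') \geq v_s(f)$. We have $f' \in I$, since $\Lambda/I$ has no $\varpi$-torsion. Repeating this with $f'$ and passing to the limit gives $f = \sum g'_jf_j$ with $v_s(g'_jf_j) \geq v_s(f)$. So the symbol of $f$ lies in $\mathfrak{a}[\pi^{\pm1}]$. The claim follows, as $I[1/p]$ is dense in $D_sI$ for $v_s$.

Put $q = p^s$, and let $u$ be the symbol of $p$. In the series $\log(1 + b_\alpha)$ exactly the terms of degrees $q$ and $pq$ have the least valuation, which is $1/(p-1) - s$. Its symbol is
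\[
u^{-s}(X_\alpha^q + u^{-1}X_\alpha^{pq}).
\]
Fix $\nu | p$, and let $X_\nu$ be the corresponding matrix of variables. Let $c_i$ be the coefficient of degree $i$ of the characteristic polynomial, and write
\[
c_i(X_\nu + tX_\nu^{(p)}) = \sum_j c_{i,j}(X_\nu)t^j .
\]
There is a $C_i \in Z(\mathfrak{g})$ of degree $i$ whose top term is $c_i$ evaluated at the matrix of the $pE_\alpha$ at $\nu$. Since $v_s(pE_\alpha) \rightarrow -\infty$, the terms of lower degree do not affect the symbol when $s$ is large. The symbol of $C_i - \zeta(C_i)$ is then
\[
u^{-is}\sum_j c_{i,j}(X_\nu)^q u^{-j}.
\]
By flatness $D_s/D_sI$ embeds in $D_s \otimes P$, so $C_i - \zeta(C_i) \in D_sI$. Hence every $c_{i,j}(X_\nu)^q$ lies in $\mathfrak{a}$, and the zero set of $\mathfrak{a}$ is contained in $\mathcal{N}^d$.

Apply this to the generators of a finitely generated $\Lambda$-lattice $P_0 \subset P$. By Lemma \ref{lem_pencil}, the graded module of $P_0/\varpi$ has codimension at least $dn^2 - dn(n-1)/2 = d_n$ over $k[X_\alpha]$. Therefore the groups
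\[
\Ext^i_\Lambda(P_0, \Lambda/\varpi) = \Ext^i_{\Lambda/\varpi}(P_0/\varpi, \Lambda/\varpi)
\]
vanish for $i < d_n$. By Nakayama's lemma, so do the groups $\Ext^i_\Lambda(P_0, \Lambda)$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem_infinitesimal}
Let $\mathfrak{p} \subset \T[1/p]$ be a maximal ideal with residue field $L$. Let $P$ be a subquotient of $M[1/p]^m$, as a module over both $\T$ and $\Lambda[1/p]$, which is killed by $\mathfrak{p}$. Then $P$ satisfies the hypothesis of Lemma \ref{lem_grade}.
\end{lemma}
\begin{proof}
We follow \cite{DPS}. Let $\mathcal{A}$ be the ring of functions on the rigid generic fibre of $\T$. It contains $\T[1/p]$ as a topologically dense subring. Some power of the Jacobson radical of $\T$ acts on $M$ by matrices with entries in the maximal ideal of $\Lambda$, hence with norm less than $1$ on $D_s \otimes M$. The action of $\T$ on $D_s \otimes M$ therefore extends continuously to $\mathcal{A}$.

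The Sen polynomials of a family of pseudocharacters have analytic coefficients \cite{PQ}. At a classical point they determine the infinitesimal character of the weight by a fixed polynomial rule. We obtain a homomorphism $\zeta : Z(\mathfrak{g}) \rightarrow \mathcal{A}$ such that $C - \zeta(C)$ kills the locally algebraic vectors for every $C \in Z(\mathfrak{g})$. As a representation of $G_0$, the space $V^{\mathrm{la}}$ is a finite sum of copies of the locally analytic functions on $G_0$, in which the locally polynomial functions are topologically dense. Thus $C - \zeta(C)$ kills $V^{\mathrm{la}}$, and so also $D_s \otimes M$.

By flatness, $D_s \otimes P$ is a subquotient of $(D_s \otimes M)^m$. The submodules that define it are finitely generated, hence closed, hence stable under $\mathcal{A}$. By continuity $\mathcal{A}$ acts on $D_s \otimes P$ through evaluation at $\mathfrak{p}$, which proves the lemma.
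\end{proof}

\begin{lemma}\label{lem_dimension}
The Hecke variety $\mathcal{X}_n(U^p)$ has dimension at least $d_n$ at each classical point of tame level $U^p$.
\end{lemma}
\begin{proof}
Let $\mathfrak{p} \subset \T[1/p]$ be the ideal of the point, and let $\delta$ be its height. We may assume that its residue field is $L$. Choose $t_1, \ldots, t_\delta \in \T$ such that $\mathfrak{p}$ is minimal over the ideal $(t)$ that they generate in $\T[1/p]$. The localisation of $\T[1/p]/(t)$ at $\mathfrak{p}$ is an artinian direct factor. Let $e \in \T[1/p]$ lift its idempotent.

Let $C_\bullet$ be the Koszul complex of $M[1/p]$ for the $t_i$, and let $C^\bullet = \Hom_{\Lambda[1/p]}(C_\bullet, \Lambda[1/p])$. These are complexes of finite free $\Lambda[1/p]$-modules in degrees $0, \ldots, \delta$. Their homology is killed by $(t)$, so $e$ acts on it as an idempotent. Each $eH_j(C_\bullet)$ is killed by a power of $\mathfrak{p}$. By Lemmas \ref{lem_grade} and \ref{lem_infinitesimal},
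\[
\Ext^i(eH_j(C_\bullet), \Lambda[1/p]) = 0 \qquad (i < d_n).
\]
The $\T$-equivariant spectral sequence $\Ext^i(H_j(C_\bullet), \Lambda[1/p]) \Rightarrow H^{i+j}(C^\bullet)$ now shows that $eH^i(C^\bullet) = 0$ for $i < d_n$.

Suppose that $\delta < d_n$. Then $e$ kills all the cohomology of $C^\bullet$. By the same spectral sequence for the dual complex, it kills all the homology of $C_\bullet$. But $eH_0(C_\bullet)$ surjects onto $M[1/p]/\mathfrak{p}$, which is non-zero since $V$ contains an eigenvector for $\mathfrak{p}$. This is a contradiction.
\end{proof}

\section{$p$-adic functoriality: construction of the morphism}\label{sec_construction}

\subsection{Unobstructed points}
We call $z \in X_n$ \emph{unobstructed} if $H^2(\Gamma, \End z) = 0$. We call it \emph{discrete} if it is a sum of pairwise non-isomorphic irreducible polarised representations. In the next lemma the constituents of $z$ may have arbitrary multiplicities.

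\begin{lemma}\label{lem_local}
The set $X_n$ is closed. An unobstructed point $z$ has an irreducible open neighbourhood $W$ in $X_n$ with the following property: if $W$ contains a discrete point, then the closure of $W$ has dimension at most $d_n$.
\end{lemma}
\begin{proof}
Fix a residual representation $\bar\rho$ and put $R = R_{\bar\rho}[1/p]$. By Wang-Erickson \cite[\S3]{WE}, the framed representations of $\Gamma$ with semisimplified reduction $\bar\rho$ are the points of an affine $R$-scheme of finite type. Its completed local rings at closed points are the framed deformation rings in characteristic zero. Let $Z = \Spec B$ be the closed subscheme on which $\rho^* = \rho$. The orthogonal group $O_n$ acts on $Z$ by conjugation.

The $R$-algebra $B$ is generated by the entries of finitely many matrices $\rho(g)$. The orthogonal invariants of a tuple of matrices are generated by the traces of words in the matrices and their transposes \cite{Pro}. In $B$ we have ${}^t\rho(g) = \rho(cg^{-1}c)$, so these traces come from $R$. Taking invariants is exact in characteristic zero, so $R \rightarrow B^{O_n}$ is surjective. The quotient map $f : Z \rightarrow \Spec B^{O_n}$ is surjective and takes closed invariant sets to closed sets. In particular $X_n$ is closed, and its part above $\bar\rho$ is the set of points of $\Spec B^{O_n}$.

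Let $\rho$ be a point of $Z$ above $z$. The representation $\End \rho$ has a filtration whose graded pieces are direct summands of $\End z$, so $H^2(\Gamma, \End \rho) = 0$. The framed deformation ring of $\rho$ is therefore a power series ring. Near $\rho$ the scheme $Z$ is the fixed locus of the involution $*$ of that ring. Hence $Z$ is regular at $\rho$, with tangent space the $*$-invariant cocycles in $Z^1(\Gamma, \End \rho)$.

Extend $\End\rho$ to a representation $\ad\rho$ of $\Gamma^+$ by letting $c$ act as $A \mapsto -{}^tA$. The tangent space then has dimension
\[
\dim O_n + h^1(\Gamma^+, \ad\rho) - h^0(\Gamma^+, \ad\rho).
\]
Every complex conjugation has the form $gc$ with $cgc = g^{-1}$, and then $\rho(g)$ is symmetric. Its $(-1)$-eigenspace on $\ad\rho$ consists of the $A$ for which $A\rho(g)$ is symmetric, and has dimension $n(n+1)/2$. Since $H^2(\Gamma^+, \ad\rho) = 0$, the global Euler characteristic formula gives $h^1 - h^0 = d_n$.

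Let $Z' \subset Z$ be the union of the non-regular locus and the irreducible components of dimension other than $\dim O_n + d_n$. It is closed, as $Z$ is excellent, and it is invariant. We have just seen that $z \notin f(Z')$. Over the complement of $f(Z')$ the scheme $Z$ is regular, so its quotient by $O_n$ is normal. Let $W$ be the connected component of $z$ in this complement. It is open and irreducible.

A discrete point of $W$ lifts to a point of $Z$ whose stabiliser in $O_n$ is a finite product of groups $\{\pm 1\}$. The stabiliser is then finite on a non-empty open subset of $f^{-1}(W)$, and the fibres of $f$ have dimension at least $\dim O_n$ there. The group $O_n$ permutes the connected components of $f^{-1}(W)$ transitively, so each of them maps onto $W$. As they have dimension $\dim O_n + d_n$, the closure of $W$ has dimension at most $d_n$.
\end{proof}

\subsection{The transfer of a general toric point is unobstructed}
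We use the following theorem of Newton--Thorne \cite[Theorem 5.4]{NTadj}. Let $\pi$ be a regular algebraic cuspidal representation of $GL_2(\A_{F'})$ with CM by a field not contained in $F'(\zeta_{p^\infty})$. Then the Bloch--Kato Selmer group $H^1_f(F', \ad^0\rho_\pi)$ vanishes.

\begin{lemma}\label{lem_h2}
Let $\chi \in X_1(K)$ be algebraic, and suppose that its weight at each embedding is even and non-zero. Then $H^2(\Gamma_K, \chi) = 0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_characters} there is an algebraic $\varphi \in X_1(K)$ with half the weight of $\chi$. Then $\chi\varphi^c/\varphi$ has finite order and lies in $X_1(K)$, so it defines a dihedral projective Galois representation of $F'$. By Tate's lifting theorem it has the form $\varphi'/\varphi'^c$ with $\varphi'$ of finite order. Thus $\chi = \psi/\psi^c$ with $\psi$ algebraic.

The weights of $\psi$ at conjugate embeddings are distinct. So $\Ind_K^{F'}\psi$ comes from a regular algebraic cuspidal representation with CM by $K$. The places of $F'$ above $p$ split in $K$ and are totally ramified in $F'(\zeta_{p^\infty})$, so the theorem above applies. Since $\Ind_K^{F'}\chi$ is a direct summand of $\ad^0 \Ind_K^{F'}\psi$, we get $H^1_f(K, \chi) = 0$.

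The Hodge--Tate weight of $\chi$ is negative at exactly half of the embeddings of $K$. The Greenberg--Wiles formula therefore gives $\dim H^1_f(K, \chi^{-1}\epsilon) = \dim H^1_f(K, \chi) = 0$. By Poitou--Tate duality, $H^2(\Gamma_K, \chi)$ injects into the sum of the $H^2(K_w, \chi)$ for $w$ above $S$. These groups are dual to the $H^0(K_w, \chi^{-1}\epsilon)$, which vanish because $\chi^{-1}\epsilon$ is pure of non-zero weight at every finite place.
\end{proof}

From now on we assume Leopoldt's conjecture for $F'$ and $p$. It is a theorem of Brumer \cite{Bru} when $F'/\Q$ is abelian. It implies the conjecture for the CM field $K$, that is, $H^2(\Gamma_K, \Q_p) = 0$. We fix toric families $\mathcal{T}_i \subset X_{n_i}$ split by $K$, and a homomorphism $r : \widehat{H} \rightarrow GL_N$.

\begin{lemma}\label{lem_generic}
There is an $x \in \prod_i \mathcal{T}_i$ such that $r_*(x)$ is unobstructed.
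\end{lemma}
\begin{proof}
In the notation \eqref{eq_monomial}, the restriction of $\End r_*(x)$ to $\Gamma_K$ is the sum of the characters $\mu \circ t \in X_1(K)$, where $\mu$ runs through the weights of $r \otimes r^\vee$. Fix an embedding of $K$ in $\Sigma$. The Sen weights of the diagonal entries of $t|_{\Gamma_K}$ at this embedding are distinct coordinates of the weights of the characters that define $x$. If $\mu \neq 0$, the Sen weight of $\mu \circ t$ is therefore a non-zero linear form in those coordinates.

By Lemma \ref{lem_characters} we can choose the characters algebraic, with even weights at which none of these finitely many linear forms vanishes. Then $H^2(\Gamma_K, \mu \circ t) = 0$, by Lemma \ref{lem_h2} if $\mu \neq 0$ and by Leopoldt's conjecture if $\mu = 0$. Restriction from $\Gamma$ to $\Gamma_K$ is injective on cohomology in characteristic zero, and the lemma follows.
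\end{proof}

\subsection{Classical points near the transfer of a toric point}
Call a point of $X_m$ \emph{basic} if it is irreducible and of the form $\psi \otimes \rho_\Pi$, with $\psi \in X_1$ and $\Pi$ cuspidal as in Section \ref{sec_hecke}. Let $\mathcal{B}_n \subset X_n$ be the closure of the set of direct sums of basic points. By continuity, the direct sum maps $\mathcal{B}_m \times \mathcal{B}_{m'}$ into $\mathcal{B}_{m+m'}$.

\begin{lemma}\label{lem_endoscopic}
Every open subset of $X_n$ that meets $\mathcal{B}_n$ contains a discrete classical point of some tame level.
\end{lemma}
\begin{proof}
The open set contains a sum $\bigoplus_{j=1}^m \psi_j \otimes \rho_{\Pi_j}$ of basic points. By Lemma \ref{lem_characters} we may assume that the $\psi_j$ are algebraic, and that at each embedding in $\Sigma$ the Hodge--Tate weights of the $j$-th summand exceed those of the $(j+1)$-st. The sum is then discrete. It corresponds to an isobaric sum of distinct conjugate self-dual cuspidal representations which is regular algebraic. This is a generic discrete parameter for $U_n$, with component group $(\Z/2)^m$.

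Arthur's multiplicity formula \cite[Theorem 1.7.1]{KMSW} says that a member of the global packet is automorphic when the product of its local characters is trivial on $(\Z/2)^m$. Since $d$ is even, we can view $U_n$ as a pure inner form of its quasi-split form which is trivial at the finite places and the same at all real places. We can also choose the global Whittaker datum to be the same at all real places, where we identify the completions of $E$ with $\mathbf{C}$ by means of $\Sigma$.

At each finite place take the generic member of the local packet. Its character is trivial, and outside $S$ it is spherical for a hyperspecial subgroup. At a real place the packet has one member. The value of its character on the $j$-th generator depends only on the positions of the weights of the $j$-th summand in the ordered list of all the weights. These positions are the same at each of the $d$ real places, and $d$ is even. The product of the local characters is therefore trivial, and the point is classical.
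\end{proof}

\begin{lemma}\label{lem_induced}
Let $E \subset K' \subset K$, let $m = [K':E]$ and let $\chi \in X_1(K')$. Then
\begin{enumerate}
\item $\Ind_{K'}^E \chi \in \mathcal{B}_m$, and
\item $\Ind_{K'}^E(\chi\eta \oplus \chi\eta^{-1}) \in \mathcal{B}_{2m}$ for every character $\eta$ of $\Gal(K/K')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{lem_characters} we may assume that $\chi$ is algebraic with pairwise distinct weights. Then $\Ind_{K'}^E\chi$ is irreducible and regular, and it is basic by automorphic induction \cite{AC}.

(2) Let $F_1$ be the maximal totally real subfield of $K'$, and let $\omega$ be the quadratic character of $K'/F_1$. View $\eta$ as a character of $\Gal(F'/F_1)$. The representation $\tau_0 = \eta \oplus \eta^{-1}\omega$ is totally odd, and is attached to an Eisenstein series of weight one over $F_1$.

We claim that $\tau_0$ lies in the closure of the set of Galois representations of cuspidal Hilbert eigenforms of parallel weight at least $2$ that are unramified outside $S$. Indeed, the $p$-depletion of the Eisenstein series is a cuspidal $p$-adic eigenform with a unit Fourier coefficient. Modulo any power of $p$, a cuspidal $p$-adic form of parallel weight is congruent to a classical cusp form of large parallel weight and the same neat tame level \cite[\S4.2]{Hid}. So, modulo that power of $p$, the eigenvalues of $\tau_0$ define a character of a classical cuspidal Hecke algebra. That algebra is reduced and $p$-torsion-free. An element of the pseudodeformation ring that vanishes at all the cuspidal points thus vanishes at $\tau_0$ modulo every power of $p$. This proves the claim.

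Let $\tau$ be a Galois representation of $F_1$, unramified outside $S$, with the same semisimplified reduction as $\tau_0$. Since $p$ is odd, $\det\tau = \omega\nu_\tau^2$ for a unique residually trivial character $\nu_\tau$. Put $\tau' = \tau \otimes \nu_\tau^{-1}$. The symmetric form $\det(x, \tau'(c)y)$ polarises $\tau'|_{\Gamma_{K'}}$. The map
\[
(\chi, \tau) \mapsto \Ind_{K'}^E(\chi \otimes \tau'|_{\Gamma_{K'}}) \in X_{2m}
\]
is continuous, and its value at $(\chi, \tau_0)$ is the point in question. It is therefore enough to show that its value lies in $\mathcal{B}_{2m}$ when $\tau$ comes from a cusp form $f$ as above.

If $f$ has CM by $K'$, then $\tau'|_{\Gamma_{K'}}$ is a sum of two characters in $X_1(K')$, and (1) applies. Otherwise $\tau'|_{\Gamma_{K'}}$ is irreducible. The character $\nu_\tau$ has a parallel Sen weight in $\frac12\Z$. The proof of Lemma \ref{lem_characters} shows that, for a dense set of $\chi$, the character $\chi\nu_\tau^{-1}$ is algebraic and its weights are so far apart that the induced representation is regular. The induced representation is then irreducible. It is basic, by base change of $f$ to $K'$ followed by twisting and automorphic induction \cite{AC}.
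\end{proof}

\begin{lemma}\label{lem_toric}
For every $x \in \prod_i \mathcal{T}_i$ we have $r_*(x) \in \mathcal{B}_N$.
\end{lemma}
\begin{proof}
We use the notation \eqref{eq_monomial}. The group $\Gamma$ permutes the weight spaces $r_\mu$ of $r$ through $w$. Let $K_\mu \subset K$ be the fixed field of the stabiliser of $\mu$. On $\Gamma_{K_\mu}$ the function $\chi_\mu = \mu \circ t$ is a character, and it lies in $X_1(K_\mu)$. We have
\[
r_*(x) = \bigoplus_{\mu} \Ind_{K_\mu}^E(\chi_\mu \otimes \sigma_\mu),
\]
where $\mu$ runs through representatives for the orbits, and $\sigma_\mu$ is the representation $r \circ w$ of $\Gal(K/K_\mu)$ on $r_\mu$.

The contravariant form is non-degenerate on $r_\mu$ and is preserved by permutation matrices. So $\sigma_\mu$ is a self-dual representation of a finite abelian group. It is a sum of characters $\eta$ with $\eta^2 = 1$ and of pairs $\eta \oplus \eta^{-1}$. In the first case $\chi_\mu\eta \in X_1(K_\mu)$, because $\eta^c = \eta$. The two cases are thus covered by the two parts of Lemma \ref{lem_induced}.
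\end{proof}

\subsection{Existence of the morphism}

\begin{lemma}\label{lem_component}
An unobstructed point $z \in \mathcal{B}_N$ lies on exactly one irreducible component of $X_N$. This component has dimension $d_N$ and is an irreducible component of $\mathcal{X}_N(U^p)$ for some tame level $U^p$.
\end{lemma}
\begin{proof}
Let $W$ be the neighbourhood of $z$ given by Lemma \ref{lem_local}. Its closure $Y$ is the only irreducible component of $X_N$ that meets $W$. By Lemma \ref{lem_endoscopic}, $W$ contains a discrete classical point $y$ of some tame level $U^p$. Hence $\dim Y \leq d_N$. By Lemma \ref{lem_dimension}, some irreducible component $Y'$ of $\mathcal{X}_N(U^p)$ through $y$ has dimension at least $d_N$. It meets $W$, so it is contained in $Y$. Therefore $Y' = Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemmas \ref{lem_generic} and \ref{lem_toric}, there is an $x \in \prod_i \mathcal{T}_i$ such that $z = r_*(x)$ is unobstructed and lies in $\mathcal{B}_N$. Let $Y \subset \mathcal{X}_N(U^p)$ be the component through $z$ given by Lemma \ref{lem_component}. Every irreducible subset of $X_N$ that contains $z$ is contained in $Y$.

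Take first $a = 1$ and $r$ the identity. The irreducible set $\mathcal{T}$ contains $z$, so it lies on $Y$ and on no other component. This proves (1).

For general $r$, the set $r_*(\prod_i Y(\mathcal{T}_i))$ is irreducible and contains $z$. It is therefore contained in $Y$, and hence in $\mathcal{X}_N(U^p)$. This proves (2).
\end{proof}

\subsection{Examples}
The theorem applies to a whole local Hecke algebra as soon as the deformation space of the \emph{source} is irreducible. This is one condition, independent of $r$. Recall that $E$ is \emph{$p$-rational} if the Galois group of its maximal pro-$p$ extension unramified outside $p$ is a free pro-$p$ group. Such a field satisfies Leopoldt's conjecture. An example is $E = \Q(\zeta_{12})$ with $p = 13$: the class number is one, and the unit $2 + \sqrt{3}$ is not a $13$-th power in $\Q_{13}$.

\begin{corollary}\label{cor_rational}
Suppose that $E$ is $p$-rational. Then all polarised $n$-dimensional representations that are unramified outside $p$ and have trivial semisimplified reduction lie on a single component $Y(\mathcal{T})$. They are thus points of the Hecke variety of $U_n$, and $p$-adic functoriality holds for them for every $r$.
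\end{corollary}
\begin{proof}
Such a representation $\rho$ factors through the free pro-$p$ group above, which has rank $d+1$. Since $p$ is odd, this group has free generators $\gamma_0, \ldots, \gamma_d$ with $c\gamma_0c = \gamma_0$ and $c\gamma_ic = \gamma_i^{-1}$ for $i \geq 1$.

Assume that $\rho^* = \rho$. The norms on $L^n$ for which every $\rho(g) - 1$ has operator norm less than $1$ form a non-empty convex subset of the building of $GL_n(L)$. This subset is stable under duality, so it contains a rational self-dual norm. After enlarging $L$, that norm has a basis which is orthonormal for both the norm and the symmetric form. We may therefore assume that $\rho^* = \rho$ and $\rho \equiv 1 \pmod{\varpi}$.

To give such a $\rho$ is to give an orthogonal matrix $\rho(\gamma_0)$ and symmetric matrices $\rho(\gamma_1), \ldots, \rho(\gamma_d)$, all congruent to $1$. These tuples form an open polydisc. Its image in $X_n$ is irreducible and contains the toric family $\mathcal{T}$ of sums of characters in the identity component of $X_1$. The image therefore lies on $Y(\mathcal{T})$.
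\end{proof}

\begin{remark}\label{rem_unobstructed}
The theorem also applies at non-Eisenstein maximal ideals. Suppose that the reduction $\bar\rho$ of $\Ind_K^E\chi$ is absolutely irreducible and that $H^2(\Gamma^+, \ad\bar\rho) = 0$. The polarised deformation ring of $\bar\rho$ is then a power series ring, so $Y(\mathcal{T})$ is the whole of $X_n$ above $\bar\rho$. Every $p$-adic eigenform on $U_n$ that is unramified outside $S$ and has this residual representation then transfers along every $r$.
\end{remark}

\end{document}
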